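\documentclass[12pt,letterpaper]{amsart}
\usepackage[letterpaper,textwidth=6in,textheight=8.75in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathbf1}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[Spectral G\AA rding equations and a concave mean]
{Spectral G\aa rding Equations and a Concave Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

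\begin{abstract}
We give a short proof of the theorem of Fang and Ma that a spectral
G\aa rding equation on a compact K\"ahler manifold has a smooth
admissible solution exactly when its class has an admissible
representative. The proof covers all degrees $2\le d\le n$ and a variable
constant term. We rewrite the equation as prescribing a mean of the
eigenvalues, and show that this mean is concave by equalizing two
eigenvalues at a time.

One contact-set lemma then gives both the $L^\infty$ bound and
equicontinuity, and the second-order estimate is a single computation.
The proof uses no theory of G\aa rding polynomials, no auxiliary
Monge--Amp\`ere equation and no Liouville theorem. The only result on
nonlinear equations that we quote is the Evans--Krylov theorem.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we give a self-contained proof of the solvability theorem
of Fang and Ma \cite[Theorem~1.1]{FM} for spectral G\aa rding elliptic
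equations. This class contains the complex Monge--Amp\`ere, Hessian and
Hessian quotient equations, the $J$-equation, and the supercritical
deformed Hermitian--Yang--Mills equation.

The original proof draws on four substantial inputs: the theory of ideal
G\aa rding polynomials \cite{Garding,Ideal}, an $L^\infty$ estimate by
determinantal capacity \cite{FMW}, Sz\'ekelyhidi's second-order argument
\cite{Sz}, and the Liouville theorem of Dinew--Ko{\l}odziej \cite{DK}.
We quote none of them. The main simplification comes from looking at two
eigenvalues at a time. In any two of its variables, a symmetric
multi-affine polynomial has hyperbolas as level curves, and this suffices
to prove the concavity that the estimates require.

\subsection{The equation and the main theorem}

Throughout, $X$ is a compact connected complex manifold of dimension $n$
with K\"ahler form $\chi$, and $dd^c=\sqrt{-1}\partial\bar\partial$. A real
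$(1,1)$-form $\omega$ defines the Hermitian endomorphism
$A_\omega=\chi^{-1}\omega$. Symmetric functions and symmetric subsets of
$\R^n$ are transferred to Hermitian matrices through the eigenvalues, with
no change of notation.

Fix $2\le d\le n$, real constants $a_1,\dots,a_d$ with $a_d>0$, and a
smooth real function $a_0$ on $X$. With $\sigma_j$ the elementary
symmetric polynomials and $\one=(1,\dots,1)$, put
\[
 P_x(\lambda)=a_0(x)+\sum_{j=1}^da_j\sigma_j(\lambda),
 \qquad p_x(s)=P_x(s\one).
\]
We assume that $p_x^{(k)}$ has a real root for $0\le k\le d-1$, and that
the largest real roots $\rho_k$ satisfy
\begin{equation}\label{gap}
 \rho_0(x)>\rho_1\ge\rho_2\ge\dots\ge\rho_{d-1}\qquad(x\in X).
\end{equation}
The \emph{G\aa rding component} $\cC_G$ of a polynomial $G$ on $\R^n$ is
the connected component of $\{G>0\}$ that is stable under adding vectors
with positive entries. There is at most one, since any two such sets meet.
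The admissible domain is
\[
 \cA=\bigcap_{i=1}^n\cC_{\partial_iP_x},
\]
and $\omega$ is \emph{admissible} if $A_\omega\in\cA$ at every point.

\begin{theorem}[Fang--Ma]\label{main}
Assume \eqref{gap}. Let $\omega_0$ be a smooth closed real $(1,1)$-form
such that
\begin{equation}\label{compat}
 \int_XP_x(A_{\omega_0})\,\chi^n=0.
\end{equation}
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some smooth $\underline u$, the form
$\underline\omega=\omega_0+dd^c\underline u$ is admissible.
\item For some smooth $u$, the form $\omega=\omega_0+dd^cu$ is admissible
and $P_x(A_\omega)=0$ on $X$.
\end{enumerate}
Any two functions $u$ as in \textup{(ii)} differ by a constant.
\end{theorem}

In \cite{FM} the form $P_x(A_\omega)\chi^n/n!$ is written
$(\Lambda\wedge e^\omega)^{[n]}$, so \eqref{compat} is the compatibility
condition imposed there.

\subsection{A concave mean}

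A real polynomial $g$ of degree $d$ has a \emph{monotone root sequence} if
$g,g',\dots,g^{(d-1)}$ have largest real roots
$r_0\ge r_1\ge\dots\ge r_{d-1}$. The algebra that we need is contained in
the next statement.

\begin{theorem}\label{mean}
Let $G=\sum_{j=0}^db_j\sigma_j$ on $\R^n$, where $1\le d\le n$ and
$b_d>0$. Suppose that $g(s)=G(s\one)$ has a monotone root sequence. Then
$\cC_G$ exists and is convex, and the function
$F\colon\cC_G\to(r_0,\infty)$ defined by
\[
 G\bigl(F(\lambda)\one\bigr)=G(\lambda)
\]
is concave.
\end{theorem}

Since $F(s\one)=s$, we regard $F$ as a mean. For $G=\sigma_n$ it is the
geometric mean. For $G=P_x-p_x(\rho_1)$, which does not depend on $x$, the
equation of Theorem~\ref{main} reads $F(A_\omega)=\rho_0(x)$.

\subsection{History}

The Monge--Amp\`ere case of Theorem~\ref{main} is Yau's theorem \cite{Yau}.
The $J$-equation was treated by Song--Weinkove \cite{SW}, inverse
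$\sigma_k$ equations by Fang--Lai--Ma \cite{FLM}, and the deformed
Hermitian--Yang--Mills equation by Collins--Jacob--Yau \cite{CJY}. For the
Hessian equation, Hou--Ma--Wu \cite{HMW}, adapting Chou--Wang \cite{CW},
bounded the complex Hessian by the square of the gradient, and
Dinew--Ko{\l}odziej \cite{DK} bounded the gradient by blow-up.
Sz\'ekelyhidi \cite{Sz}, building on Guan \cite{Guan}, extended this scheme
to concave operators on cones under a subsolution hypothesis.

Lin proved the existence and convexity of $\cC_G$ for $d=n$
\cite{LinConvex}, and then Theorem~\ref{main} in that degree \cite{Lin}.
For general $d$, the existence and convexity of $\cC_G$ and the concavity
of $G^{1/d}$ are due to Fang and Ma \cite{Garding,Ideal}. Their route
passes through Pitman--Stanley polytopes, quotient concavity and a general
polarization theorem. What we add in Theorem~\ref{mean} is the
normalization $F$ and an elementary proof.

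Recent work has removed the Liouville theorem in related settings. For the
Hessian equation, Chu--Liu \cite{CL} derived the gradient bound from the
Hou--Ma--Wu estimate and a modulus of continuity; see also
Huang--Zhang--Zhang \cite{HZZ}. Guo--Song \cite{GS} gave a direct gradient
estimate for concave operators on cones, with a subsolution lying in the
cone. Following Cheng and Xu, they use a stability estimate to pass from
$L^1$ compactness to uniform compactness; see \cite[Section~2]{GS}. In
\cite{CL,GS}, stability rests on auxiliary Monge--Amp\`ere equations. We
take from these papers the passage from stability to equicontinuity to the
gradient bound, and we obtain stability by a more elementary argument.

\subsection{Method of proof}

To prove Theorem~\ref{mean}, we slide two coordinates along a level curve
of $G$ until they agree. This is the classical move in the proof of the
inequality of the means \cite[Section~2.6]{HLP}. Our observation is that,
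by induction on the degree, the move is a \emph{concave map}. It can
therefore only make a failure of concavity worse. A worst pair of points
must then lie on the diagonal, where $F$ is linear.

For the zeroth-order estimates we use the Alexandrov--Bakelman--Pucci
argument of B{\l}ocki \cite{Blocki} and Sz\'ekelyhidi \cite{Sz}. We apply
it to $v_t-(1-\varepsilon)v_s$, where $v_t$ and $v_s$ are two solutions; the
same combination is used in \cite{GS}. The choice $\varepsilon=1$ gives the
$L^\infty$ bound, and small $\varepsilon$ gives equicontinuity. The
gradient bound thus needs no further nonlinear argument.

The second-order estimate uses a test function of the type in
\cite{HMW,Sz}. One tangent-plane inequality replaces the subsolution
dichotomy of \cite{Guan,Sz}. One identity for multi-affine polynomials
replaces the division into cases according to the smallest eigenvalue.

Finally, we move through the classes $[\omega_0]+t[\chi]$ as in \cite{FM}.
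We interpolate the right-hand side so that the path starts at an explicit
solution, which removes the perturbation argument at $t=\infty$.

\subsection{Organization}

Section~\ref{prelim} fixes notation and lists the standard results that we
quote. Section~\ref{algebra} proves Theorem~\ref{mean} and deduces the
pointwise inequalities for $F$. Section~\ref{analysis} contains the
estimates and the proof of Theorem~\ref{main}. We do not revisit the
numerical and Hodge--Riemann applications in \cite{FM}.

\section{Preliminaries}\label{prelim}

Inequalities between vectors are meant coordinatewise. For matrices,
$\|\cdot\|$ is the operator norm. We write $\partial F(A)[B]$ and
$\partial^2F(A)[B,B']$ for the first two differentials of a function of a
Hermitian matrix, extended complex linearly in $B$ and $B'$.

\subsection{Symmetric multi-affine polynomials}

Let $G$, $g$ and $r_k$ be as in Theorem~\ref{mean}. For
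$J\subset\{1,\dots,n\}$, let $G_J$ be the derivative of $G$ in the
variables $\lambda_j$, $j\in J$. It equals $b_d$ if $|J|=d$ and vanishes if
$|J|>d$. Define the open symmetric sets
\[
 \cA_G=\{\lambda:G_J(\lambda)>0\text{ for }1\le|J|\le d\},\qquad
 \Omega_G=\cA_G\cap\{G>0\}.
\]
We shall see that $\Omega_G=\cC_G$. By Taylor's formula, both sets are
stable under adding nonnegative vectors, and
\begin{equation}\label{monotone}
 G(\mu)\ge G(\lambda)\qquad(\lambda\in\cA_G,\ \mu\ge\lambda).
\end{equation}
If $|J|=k$, symmetry gives $G_J(s\one)=\frac{(n-k)!}{n!}g^{(k)}(s)$. Hence
$s\one\in\Omega_G$ exactly when $s>r_0$. Moreover $g$ is an increasing
diffeomorphism from $(r_0,\infty)$ to $(0,\infty)$, so $F=g^{-1}\circ G$ is
smooth on $\Omega_G$.

Suppose that $d\ge2$. Then $G_i$ satisfies the hypotheses of
Theorem~\ref{mean} in the $n-1$ variables other than $\lambda_i$, with
degree $d-1$ and diagonal restriction $g'/n$. We view $\Omega_{G_i}$ as a
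cylinder in $\R^n$, so that $\cA_G=\bigcap_i\Omega_{G_i}$. As a function of
two of its variables, $G$ has the form
\begin{equation}\label{twovar}
 G=G_{ij}\,\lambda_i\lambda_j+c_1(\lambda_i+\lambda_j)+c_0,
\end{equation}
with coefficients that depend only on the others. In particular,
\begin{equation}\label{difference}
 G_i-G_j=(\lambda_j-\lambda_i)G_{ij}.
\end{equation}

For a Hermitian matrix $A$, $\sigma_j(A)$ is the sum of the principal
minors of order $j$. So $G(A)$ is a polynomial in the entries, and it is
affine along lines with a rank-one direction. Expanding the minors at
$A=\diag\lambda$ gives
\begin{equation}\label{expansion}
 \partial G(A)[B]=\sum_iG_iB_{ii},\qquad
 \partial^2G(A)[B,B^*]
 =\sum_{i\ne j}G_{ij}\bigl(B_{ii}\overline{B_{jj}}-|B_{ij}|^2\bigr).
\end{equation}

\subsection{Standard results}

We use three facts about matrices. The ordered eigenvalues are monotone in
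the matrix (Weyl). The diagonal of a Hermitian matrix is a convex
combination of permutations of its eigenvalues (Schur). The function
$\log\det$ is concave on positive matrices.

Linear elliptic theory is used freely \cite{GT}. Write
$\Delta_\chi=\chi^{i\bar j}\partial_i\partial_{\bar j}$. The rescaled
interior $W^{2,p}$ estimate and the Sobolev embedding give $C$ and $r_*>0$,
depending only on $(X,\chi)$, such that every smooth $u$ satisfies
\begin{equation}\label{poisson}
 |\partial u|(x)\le C\Bigl(r^{-1}\osc_{B_r(x)}u+r\sup_X|\Delta_\chi u|\Bigr)
 \qquad(0<r\le r_*).
\end{equation}
We also use the Evans--Krylov theorem in Caffarelli's form
\cite[Theorems~6.6 and~8.1]{CC}.

\begin{theorem}\label{EK}
Let $\Phi(H,z)$ be a function of a real symmetric $m\times m$ matrix $H$
and a point $z$ of the unit ball $B_1\subset\R^m$. Suppose that $\Phi$ is
concave in $H$, that $|\Phi(0,z)|\le C_1$, and that
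\begin{gather*}
 C_1^{-1}\tr H'\le\Phi(H+H',z)-\Phi(H,z)\le C_1\tr H'\qquad(H'\ge0),\\
 |\Phi(H,z)-\Phi(H,z')|\le C_1(1+\|H\|)\,|z-z'|.
\end{gather*}
If $u\in C^2(B_1)$ solves $\Phi(D^2u,z)=0$ and $|u|\le C_1$, then
$\|u\|_{C^{2,\beta}(B_{1/2})}\le C$, where $\beta\in(0,1)$ and $C$ depend
only on $m$ and $C_1$.
\end{theorem}

\section{The concave mean and subsolutions}\label{algebra}

We first locate the boundary of $\Omega_G$ and prove Theorem~\ref{mean}.
We then pass to Hermitian matrices.

\subsection{The G\aa rding component}

\begin{lemma}\label{boundary}
Under the hypotheses of Theorem~\ref{mean}, $G=0$ on $\partial\Omega_G$.
Consequently $\Omega_G\cap\{G=c\}$ is closed for each $c>0$, and a path in
$\{G>0\}$ that starts in $\Omega_G$ stays in $\Omega_G$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Let $d\ge2$ and
$\lambda^*\in\partial\Omega_G$. We must show that $G(\lambda^*)\le0$. This
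is immediate if $\lambda^*\in\cA_G$. Otherwise we may assume that
$\lambda^*\in\partial\Omega_{G_n}$, and then $G_n(\lambda^*)=0$ by
induction.

Take $\lambda\in\Omega_G$, and put $\varepsilon=G_n(\lambda)>0$ and
$M=\max_i|\lambda_i|$. By induction, the set
\[
 \Sigma=\Omega_{G_n}\cap\{G_n=\varepsilon\}\cap[-M,M]^n
\]
is compact, and it contains $\lambda$. Let $\mu$ maximize
$H=G-\varepsilon\sigma_1$ on $\Sigma$. By \eqref{difference},
\[
 \partial_iH(\mu)=G_i(\mu)-G_n(\mu)=(\mu_n-\mu_i)G_{in}(\mu)\qquad(i<n).
\]
Suppose that $\mu_i>\mu_j$ for some $i,j<n$. The vector field
$e_j/G_{jn}-e_i/G_{in}$ preserves $G_n$, lowers the $i$th coordinate and
raises the $j$th. Its flow from $\mu$ therefore stays in $\Sigma$ for a
short time. The initial derivative of $H$ along the flow is
$\mu_i-\mu_j>0$, which contradicts maximality.

Thus $\mu_1=\dots=\mu_{n-1}=s$, where $s>r_1$ and $g'(s)=n\varepsilon$.
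Since $H$ is affine in the last variable and $\partial_nH(\mu)=0$, we have
$H(\mu)=H(s\one)$. Hence
\[
 G(\lambda)-\varepsilon\sigma_1(\lambda)\le g(s)-n\varepsilon s.
\]
Let $\lambda\to\lambda^*$. Then $\varepsilon\to0$ and $s\to r_1$. As $g$ is
increasing on $[r_1,\infty)$, we get $G(\lambda^*)\le g(r_1)\le g(r_0)=0$.
\end{proof}

\subsection{Equalizing two variables}

\begin{lemma}\label{equalize}
Suppose in addition that $d\ge2$ and that the sets $\Omega_{G_i}$ are
convex. For each pair $i\ne j$ there is a map $S=S_{ij}\colon\cA_G\to\R^n$
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G\circ S=G$, and each coordinate of $S$ is concave.
\item $S$ maps $\Omega_G\cap[-M,M]^n$ into itself for every $M$.
\item $\sigma_1(S\lambda)\le\sigma_1(\lambda)$, with equality only if
$\lambda_i=\lambda_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cA_G$ we have $G_{ij}>0$, so \eqref{twovar} can be written as
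\[
 G=G_{ij}\,(\lambda_i-\alpha)(\lambda_j-\alpha)+c,
\]
where $\alpha$ and $c$ do not depend on $\lambda_i,\lambda_j$. Both
$\lambda_i-\alpha=G_j/G_{ij}$ and $\lambda_j-\alpha=G_i/G_{ij}$ are
positive. Let $S$ replace $\lambda_i$ and $\lambda_j$ by
\begin{equation}\label{mdef}
 m=\alpha+\sqrt{(\lambda_i-\alpha)(\lambda_j-\alpha)}
\end{equation}
and keep the other coordinates. Then $G\circ S=G$, and (iii) is the
arithmetic-geometric mean inequality. The number $m$ lies between
$\lambda_i$ and $\lambda_j$, and $\lambda$ is joined to $S\lambda$ by an
arc of a hyperbola on which $G$ is constant. So (ii) follows from
Lemma~\ref{boundary}.

It remains to show that $m$ is concave. We have
$G_i(\lambda-\tau e_j)=G_i(\lambda)-\tau G_{ij}(\lambda)$, so
Lemma~\ref{boundary}, applied to $G_i$, gives
\[
 \lambda_j-\alpha=\sup\{\tau:\lambda-\tau e_j\in\Omega_{G_i}\}.
\]
The right-hand side is concave in $\lambda$ because $\Omega_{G_i}$ is
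convex. Hence $\alpha$ is convex on $\cA_G$. As a function of three
independent variables $(\lambda_i,\lambda_j,\alpha)$, the expression
\eqref{mdef} is concave. It is also nonincreasing in $\alpha$, since
\[
 \frac{\partial m}{\partial\alpha}
 =1-\frac{(\lambda_i-\alpha)+(\lambda_j-\alpha)}
 {2\sqrt{(\lambda_i-\alpha)(\lambda_j-\alpha)}}\le0.
\]
Substituting a convex function for $\alpha$ therefore gives a concave
function of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean}]
We show by induction on $d$ that $\Omega_G$ is convex and that $F$ is
concave on it. For $d=1$, $\Omega_G$ is a half-space and $F=\sigma_1/n$.
Let $d\ge2$. By induction the sets $\Omega_{G_i}$ are convex, so $\cA_G$ is
convex and Lemma~\ref{equalize} applies.

Fix $a,b>r_0$, $\theta\in(0,1)$ and $M\ge\max\{|a|,|b|\}$. The set
$\Sigma_a=\Omega_G\cap\{F=a\}\cap[-M,M]^n$ is nonempty and compact by
Lemma~\ref{boundary}, and so is $\Sigma_b$. Among the minimizers of
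\[
 \Psi(\lambda,\mu)=G\bigl(\theta\lambda+(1-\theta)\mu\bigr)
 \quad\text{on }\Sigma_a\times\Sigma_b,
\]
choose one for which $\sigma_1(\lambda)+\sigma_1(\mu)$ is least. Put
$\nu=\theta\lambda+(1-\theta)\mu\in\cA_G$, and let $S=S_{ij}$. By
Lemma~\ref{equalize}, $(S\lambda,S\mu)\in\Sigma_a\times\Sigma_b$ and
\[
 S\nu\ge\theta S\lambda+(1-\theta)S\mu\in\cA_G.
\]
Hence, by \eqref{monotone},
\[
 \Psi(S\lambda,S\mu)\le G(S\nu)=G(\nu)=\Psi(\lambda,\mu).
\]
So $(S\lambda,S\mu)$ is also a minimizer, and Lemma~\ref{equalize}(iii)
forces $\lambda_i=\lambda_j$ and $\mu_i=\mu_j$. As $i,j$ are arbitrary,
$\lambda=a\one$ and $\mu=b\one$. Therefore
\[
 \Psi\ge g\bigl(\theta a+(1-\theta)b\bigr)>0
 \quad\text{on }\Sigma_a\times\Sigma_b.
\]
For every pair in $\Sigma_a\times\Sigma_b$, the convex combination thus
lies in $\cA_G\cap\{G>0\}=\Omega_G$, and there $F\ge\theta a+(1-\theta)b$.
Since $M$ is arbitrarily large, the induction is complete.

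In particular $\Omega_G$ is connected. By Lemma~\ref{boundary} it is a
component of $\{G>0\}$. It is stable under adding positive vectors, so
$\Omega_G=\cC_G$.
\end{proof}

\subsection{The spectral operator}

For the rest of the paper, assume \eqref{gap} and set
\[
 h(x)=-p_x(\rho_1),\qquad G=P_x+h(x),\qquad\cC=\cC_G.
\]
The polynomial $G$ does not depend on $x$. Since $p_x$ is strictly
increasing on $[\rho_1,\infty)$, we have $h>0$, and $g$ has the monotone
root sequence $\rho_1,\rho_1,\rho_2,\dots,\rho_{d-1}$. The equality
$\Omega_{G_i}=\cC_{G_i}$ gives $\cA=\cA_G$, and so $\cC=\cA\cap\{G>0\}$. A
form $\omega$ is therefore an admissible solution exactly when
\begin{equation}\label{reduced}
 A_\omega\in\cC,\qquad G(A_\omega)=h.
\end{equation}
By Weyl's inequalities, $\cA$ and $\cC$ are stable under adding
semipositive matrices, and $G$ does not decrease under such additions.

\begin{proposition}\label{operator}
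The set $\cC$ of Hermitian matrices is convex, and $F=g^{-1}\circ G$ is
smooth and concave on it. For $A\in\cC$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho_1<F(A)\le\frac1n\tr A$.
\item $F(A+Q)\ge F(A)+(\det Q)^{1/n}$ for all $Q\ge0$.
\item Let $A=\diag\lambda$. Then $F_i=G_i/g'(F)$ and
$\gamma_{ij}=G_{ij}/g'(F)$, $i\ne j$, are positive, $\sum_iF_i\ge1$, and
\begin{equation}\label{gamma}
 F_i-F_j=(\lambda_j-\lambda_i)\gamma_{ij},\qquad
 \partial^2F(A)[B,B^*]\le-\sum_{i\ne j}\gamma_{ij}|B_{ij}|^2
\end{equation}
for every complex matrix $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is a case of Davis's theorem \cite{Davis}. By Schur's
theorem and Theorem~\ref{mean}, the diagonal of any $A\in\cC$ lies in $\cC$,
and the value of $F$ on it is at least $F(A)$. Given $A,A'\in\cC$, choose a
unitary basis that diagonalizes $\theta A+(1-\theta)A'$, and apply
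Theorem~\ref{mean} to the diagonals of $A$ and $A'$.

Averaging over permutations of the eigenvalues gives (i). In (ii) we may
assume $Q>0$. The function $\tau\mapsto F(A+\tau Q)$ is concave on
$[0,\infty)$. Comparing the leading terms of $G$ and $g$, we obtain
\[
 F(A+Q)-F(A)\ge\lim_{\tau\to\infty}\frac{F(A+\tau Q)}{\tau}
 =\Bigl(\sigma_d(Q)\Big/\tbinom nd\Bigr)^{1/d}\ge(\det Q)^{1/n}.
\]
Taking $Q=\tau I$ with $\tau\downarrow0$ gives $\sum_iF_i\ge1$. The
identity in \eqref{gamma} is \eqref{difference}. By \eqref{expansion} and
the chain rule,
\[
 \partial^2F(A)[B,B^*]
 =\sum_{i,j}\frac{\partial^2F}{\partial\lambda_i\partial\lambda_j}
 B_{ii}\overline{B_{jj}}-\sum_{i\ne j}\gamma_{ij}|B_{ij}|^2,
\]
and the first sum is nonpositive by Theorem~\ref{mean}.
\end{proof}

An admissible form need not take values in $\cC$, but any large
semipositive perturbation of it does. The rank-one argument below is that of
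\cite[Section~3]{FM}.

\begin{proposition}\label{subsolution}
Let $\underline\omega$ be smooth and admissible, let
$\underline A=A_{\underline\omega}$, and let $f_+>\rho_1$. There are
$\varrho,R>0$ such that, at every point of $X$, the matrix
$U=\underline A-2\varrho I$ satisfies
\begin{equation}\label{large}
 U+Q\in\cC,\quad F(U+Q)\ge f_+\qquad(Q\ge0,\ \|Q\|\ge R).
\end{equation}
If $A\in\cC$ is diagonal in a unitary frame and $F(A)\le f_+$, then
\begin{equation}\label{tangent}
 \partial F(A)[\underline A-A]\ge2\varrho\sum_iF_i-RF_1.
\end{equation}
\end{proposition}

\begin{proof}
By compactness we can choose $\varrho$ with $U\in\cA$ on $X$. By
\eqref{expansion}, $\partial G(U)[\zeta\zeta^*]$ then has a positive lower
bound over all points and all unit vectors $\zeta$. For large $R$,
\[
 G(U+R\zeta\zeta^*)=G(U)+R\,\partial G(U)[\zeta\zeta^*]\ge g(f_+)>0.
\]
Every $Q$ in \eqref{large} dominates some $R\zeta\zeta^*$, so \eqref{large}
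follows. By concavity,
\[
 \partial F(A)[U+Re_1e_1^*-A]\ge F(U+Re_1e_1^*)-F(A)\ge0,
\]
which is \eqref{tangent}.
\end{proof}

\section{A priori estimates and solvability}\label{analysis}

Assume \eqref{compat} and statement (i) of Theorem~\ref{main}, and write
$\underline A=A_{\underline\omega}$. Since
$\sigma_j(A_\omega)\chi^n=\binom nj\omega^j\wedge\chi^{n-j}$, the integral
$\int_XG(A_\omega)\chi^n$ depends only on the class of a closed form
$\omega$. So the polynomial
\[
 b(t)=\int_X\bigl(G(\underline A+tI)-h\bigr)\chi^n
\]
vanishes at $t=0$. It is strictly increasing for $t\ge0$, because
$\underline A+tI\in\cA$. Fix $T>0$ with $\underline A+TI>\rho_1I$, so that
$\underline A+TI\in\cC$. For $0\le t\le T$, put
\[
 h_t=\Bigl(1-\frac{b(t)}{b(T)}\Bigr)h
 +\frac{b(t)}{b(T)}\,G(\underline A+TI)>0,
 \qquad f_t=g^{-1}(h_t)>\rho_1.
\]
These functions are smooth on $[0,T]\times X$, and
\begin{equation}\label{mass}
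 \int_Xh_t\,\chi^n=\int_XG(\underline A+tI)\,\chi^n.
\end{equation}
We consider the equations
\begin{equation}\label{path}
 F(A_t)=f_t,\qquad
 A_t=\underline A+tI+\chi^{-1}dd^cv_t\in\cC,\qquad\sup_Xv_t=0.
\end{equation}
At $t=T$ a solution is $v_T=0$. At $t=0$ the equation is \eqref{reduced}.

Each equation \eqref{path} has at most one smooth solution. Indeed, if
$v$ and $v'$ are solutions with matrices $A$ and $A'$, then
$\partial F(A)[\chi^{-1}dd^c(v'-v)]\ge F(A')-F(A)=0$, and the strong maximum
principle shows that $v'-v$ is constant.

Let $\cS$ be the set of $t\in[0,T]$ for which a smooth solution $v_t$
exists. Take $\varrho$ and $R$ from Proposition~\ref{subsolution} with
$f_+=\max_{t,x}f_t(x)$. Below, $c$ and $C$ denote positive constants that
do not depend on the parameters in $\cS$.

\subsection{\texorpdfstring{The $L^\infty$-estimate and equicontinuity}
{The L-infinity estimate and equicontinuity}}

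Both statements come from the following lower bound for the volume of a
sublevel set.

\begin{lemma}\label{contact}
Let $s,t\in\cS$ and $0<\varepsilon\le1$ satisfy
$(1-\varepsilon)s-t\le\varepsilon\varrho$. Then
$w=v_t-(1-\varepsilon)v_s$ satisfies
\[
 \vol\{w\le\min w+\varepsilon\}\ge c\,\varepsilon^{2n},
\]
with $c$ independent of $\varepsilon$.
\end{lemma}

\begin{proof}
Choose a coordinate unit ball $B_1$ centered at a minimum point of $w$, in
which $\chi$ is uniformly equivalent to the Euclidean metric. Fix a uniform
$\delta\in(0,1]$ with $\delta\,dd^c|z|^2\le\varrho\chi$. Put
\[
 \tilde w=w+\delta\varepsilon|z|^2,\qquad
 E=\{z\in B_1:D^2\tilde w(z)\ge0,\ w(z)\le w(0)+\varepsilon\}.
\]
If $\xi\in\R^{2n}$ and $|\xi|<\delta\varepsilon$, then
$\tilde w-\xi\cdot z$ is larger on $\partial B_1$ than at $0$. It thus has
an interior minimum point, which lies in $E$ and at which $D\tilde w=\xi$.
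By the area formula,
\[
 c\,\varepsilon^{2n}\le\int_E\det D^2\tilde w
 \le4^n\int_E\bigl(\det\tilde w_{i\bar j}\bigr)^2.
\]
The second inequality holds because averaging $D^2\tilde w$ with its
conjugate by the complex structure does not decrease the determinant. It
now suffices to bound the determinant of $Q=\chi^{-1}dd^c\tilde w\ge0$ on
$E$.

There is nothing to prove where $\|Q\|\le2R$. At any other point of $E$,
\eqref{large} and the convexity of $\cC$ give
\[
 A'=(1-\varepsilon)A_s+\varepsilon\Bigl(U+\frac{Q}{2\varepsilon}\Bigr)\in\cC.
\]
Since $\chi^{-1}dd^cw\ge Q-\varepsilon\varrho I$, we have
\[
 A_t=(1-\varepsilon)A_s+\varepsilon\underline A
 +\bigl(t-(1-\varepsilon)s\bigr)I+\chi^{-1}dd^cw\ge A'+\tfrac12Q.
\]
Proposition~\ref{operator} yields
$f_+\ge F(A_t)\ge\rho_1+\frac12(\det Q)^{1/n}$, as required.
\end{proof}

\begin{proposition}\label{C0}
The functions $v_t$, $t\in\cS$, are uniformly bounded and equicontinuous.
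\end{proposition}

\begin{proof}
Proposition~\ref{operator}(i) gives $\Delta_\chi v_t\ge-C$, so
$\|v_t\|_{L^1}\le C$ by Green's formula. Lemma~\ref{contact} with
$\varepsilon=1$ gives $c(-\min v_t-1)\le\|v_t\|_{L^1}$. Hence
$-C_0\le v_t\le0$ for a uniform $C_0$. It follows that
\[
 \int_X|\partial v_t|^2\chi^n
 =\int_X(v_t+C_0)(-\Delta_\chi v_t)\,\chi^n\le C,
\]
so the family is precompact in $L^1$ by Rellich's theorem.

Now let $0<\varepsilon\le1$ and $|s-t|\le\varepsilon\varrho$. The function
$w$ differs from $v_t-v_s$ by at most $C_0\varepsilon$. By
Lemma~\ref{contact}, $v_s-v_t\ge\max(v_s-v_t)-C\varepsilon$ on a set of
volume at least $c\varepsilon^{2n}$. Integrating over this set, and then
exchanging $s$ and $t$, we find
\[
 \|v_s-v_t\|_{L^\infty}
 \le C\varepsilon+C\varepsilon^{-2n}\|v_s-v_t\|_{L^1}.
\]
Every sequence in $\cS$ has a convergent subsequence along which $v_t$
converges in $L^1$. As $\varepsilon$ is arbitrary, the last inequality
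shows that the convergence is uniform. The family is thus precompact in
$C^0(X)$, and hence equicontinuous.
\end{proof}

\subsection{The second-order estimate}

We now prove an estimate of Hou--Ma--Wu type.

\begin{proposition}\label{C2}
For $t\in\cS$, let $K=1+\sup_X|\partial v_t|^2$. Then $\|A_t\|\le CK$ on
$X$.
\end{proposition}

\begin{proof}
Write $u=v_t$, $A=A_t$ and $\omega=\underline\omega+t\chi+dd^cu$, and let
$\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$. Since
$\tr A>n\rho_1$, we have $\|A\|\le C\max\{\lambda_1,1\}$. Set
\[
 \varphi=\frac{|\partial u|^2}{8K},\qquad\psi=-Nu+\frac{u^2}{2},
 \qquad N'=N+C_0,
\]
where $N>0$ is a uniform constant to be chosen. In the computation below,
$C$ does not depend on $N$. As $\varphi$ and $\psi$ are bounded, it
suffices to bound $\lambda_1/K$ at a maximum point $x_0$ of
$\lambda_1e^{\varphi+\psi}$. We may assume that $\lambda_1(x_0)\ge1$.

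Take normal coordinates for $\chi$ at $x_0$ in which
$\omega_{i\bar j}(x_0)=\lambda_i\delta_{ij}$. Near $x_0$, the smooth function
$\ell=\log(\omega_{1\bar1}/\chi_{1\bar1})$ is at most $\log\lambda_1$, with
equality at $x_0$. So $\ell+\varphi+\psi$ has a local maximum at $x_0$. All
quantities are now evaluated there, and subscripts on $u,\ell,\varphi$
denote coordinate derivatives. Put
\[
 L=\sum_iF_i\,\partial_i\partial_{\bar i},\qquad
 \cF=\sum_iF_i\ge1,\qquad\cE=\sum_iF_i\lambda_i^2\ge F_1\lambda_1^2.
\]

\emph{The term $\ell$.} Represent $A$ near $x_0$ by the Hermitian matrix
$\chi^{-1/2}\omega\chi^{-1/2}$. Since $\omega$ is closed,
\[
 \partial_1A_{i1}=\partial_i\omega_{1\bar1}=\lambda_1\ell_i,\qquad
 \partial_1\partial_{\bar1}A_{ii}
 =\partial_i\partial_{\bar i}\omega_{1\bar1}+O(\lambda_1).
\]
Apply $\partial_1\partial_{\bar1}$ to \eqref{path}, and use \eqref{gamma}
with $B=\partial_1A$. This gives
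\[
 L\omega_{1\bar1}\ge\lambda_1^2\sum_{i>1}\gamma_{1i}|\ell_i|^2
 -C\lambda_1\cF.
\]
Put $\kappa_1=F_1$, and $\kappa_i=\max\{F_i-\lambda_1\gamma_{1i},0\}$ for
$i>1$. Then
\begin{equation}\label{Lell}
 L\ell\ge\frac{L\omega_{1\bar1}}{\lambda_1}-\sum_iF_i|\ell_i|^2-C\cF
 \ge-\sum_i\kappa_i|\ell_i|^2-C\cF.
\end{equation}
We claim that
\begin{equation}\label{weights}
 \kappa_i\le F_i,\qquad\frac{\kappa_i^2}{F_i}\le\frac{2\cE}{\lambda_1^2}
 \qquad(1\le i\le n).
\end{equation}
Only the second inequality, for $i>1$ and $\kappa_i>0$, needs proof. Then
$\gamma_{1i}<F_i/\lambda_1$, and the identity in \eqref{gamma} gives
$F_1\le F_i$ and
\[
 \kappa_i=F_1-\lambda_i\gamma_{1i}\le F_1+F_i|\lambda_i|/\lambda_1.
\]
Hence $\kappa_i^2/F_i\le2F_1+2F_i\lambda_i^2/\lambda_1^2$, which proves the
claim.

At the maximum, $\ell_i=-\varphi_i+(N-u)u_i$, where $N\le N-u\le N'$. We
insert this in \eqref{Lell}, and use \eqref{weights} together with
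$2N'^2\kappa_i\le F_i+N'^4\kappa_i^2/F_i$. The result is
\begin{equation}\label{one}
 L\ell\ge-2\sum_iF_i|\varphi_i|^2-\sum_iF_i|u_i|^2
 -\frac{2N'^4K}{\lambda_1^2}\,\cE-C\cF.
\end{equation}

\emph{The term $\varphi$.} Let $Y_i=\sum_k(|u_{ik}|^2+|u_{i\bar k}|^2)$.
Differentiating \eqref{path} once gives $|Lu_k|\le C\cF$, and therefore
$L|\partial u|^2\ge\sum_iF_iY_i-CK\cF$. By the Cauchy--Schwarz inequality,
$|\varphi_i|^2\le Y_i/(32K)$. Also
$Y_i\ge u_{i\bar i}^2\ge\frac12\lambda_i^2-C$. Together these give
\begin{equation}\label{two}
 L\varphi\ge2\sum_iF_i|\varphi_i|^2+\frac{\cE}{32K}-C\cF.
\end{equation}

\emph{The term $\psi$.} By \eqref{tangent},
$-Lu=\partial F(A)[\underline A+tI-A]\ge2\varrho\cF-RF_1$. Since
$L\psi=(N-u)(-Lu)+\sum_iF_i|u_i|^2$ and $F_1\le\cE/\lambda_1^2$,
\begin{equation}\label{three}
 L\psi\ge\sum_iF_i|u_i|^2+2N\varrho\,\cF-\frac{N'R}{\lambda_1^2}\,\cE.
\end{equation}

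Adding \eqref{one}, \eqref{two} and \eqref{three}, we obtain
\[
 0\ge(2N\varrho-C)\,\cF
 +\Bigl(\frac1{32K}-\frac{2N'^4K+N'R}{\lambda_1^2}\Bigr)\cE.
\]
Choose $N$ with $2N\varrho\ge C$. As $\cE>0$, it follows that
$\lambda_1^2\le32K(2N'^4K+N'R)$, which bounds $\lambda_1/K$.
\end{proof}

\subsection{Gradient and higher-order estimates}

Equicontinuity turns the last estimate into a gradient bound, as in Chu--Liu
\cite{CL}. The reduction to the real Evans--Krylov theorem follows Wang
\cite{Wang}; see also \cite{TWWY}.

\begin{proposition}\label{smooth}
For $t\in\cS$, the matrices $A_t$ lie in a fixed compact subset of $\cC$,
and $\|v_t\|_{C^k}\le C_k$ for every $k$.
\end{proposition}

\begin{proof}
Let $\varpi(r)$ be the supremum of $\osc_{B_r(x)}v_t$ over $x\in X$ and
$t\in\cS$. By Proposition~\ref{C0}, $\varpi(r)\to0$ as $r\to0$.
Proposition~\ref{C2} gives $|\Delta_\chi v_t|\le CK$. For $0<\eta\le r_*$,
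estimate \eqref{poisson} with $r=\eta/\sqrt K$ yields
\[
 \sqrt K\le1+C\sqrt K\,\bigl(\eta^{-1}\varpi(\eta/\sqrt K)+\eta\bigr).
\]
Fix $\eta$ with $C\eta\le\frac14$. Once $K$ exceeds a uniform constant, we
also have $C\eta^{-1}\varpi(\eta/\sqrt K)\le\frac14$, and then
$\sqrt K\le2$. So $K$ is bounded. By Proposition~\ref{C2}, $A_t$ takes
values in
\[
 \mathcal K=\bigl\{A\in\cC:\|A\|\le C,\ G(A)\ge\min\nolimits_{t,x}h_t(x)\bigr\},
\]
which is compact by Lemma~\ref{boundary}.

For an arbitrary Hermitian matrix $A$, define
\[
 \widetilde F(A)=\min_{B\in\mathcal K}\bigl\{F(B)+\partial F(B)[A-B]\bigr\}.
\]
This function is concave and equals $F$ on $\mathcal K$. For $Q\ge0$ it
satisfies $c\tr Q\le\widetilde F(A+Q)-\widetilde F(A)\le C\tr Q$. In a
coordinate ball, $v_t$ solves
\[
 \widetilde F\bigl(\chi^{-1/2}(\underline\omega+t\chi+dd^cv_t)\chi^{-1/2}\bigr)
 -f_t=0.
\]
The complex Hessian is a linear function of the real Hessian. This linear
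map preserves semipositivity and multiplies the trace by $\frac14$. The
equation therefore satisfies the hypotheses of Theorem~\ref{EK}, and
$\|v_t\|_{C^{2,\beta}}\le C$. Differentiating \eqref{path} and applying the
Schauder estimates gives the remaining bounds.
\end{proof}

\subsection{The continuity method}

\begin{proof}[Proof of Theorem~\ref{main}]
A solution as in (ii) is admissible, so (ii) implies (i). Assume (i). The
set $\cS$ contains $T$, and it is closed by Proposition~\ref{smooth} and
the Arzel\`a--Ascoli theorem.

To see that $\cS$ is open in $[0,T]$, let $C_0^{k,\beta}$ be the H\"older
space of functions with integral zero. By \eqref{mass} and Stokes' theorem,
\[
 (t,v)\longmapsto G(\underline A+tI+\chi^{-1}dd^cv)-h_t
\]
maps $[0,T]\times C^{2,\beta}$ smoothly into $C_0^{0,\beta}$. At a solution,
its derivative in $v$ is the elliptic operator
$w\mapsto\partial G(A_t)[\chi^{-1}dd^cw]$. As a map
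$C^{2,\beta}\to C^{0,\beta}$ this operator has index zero, and by the
maximum principle its kernel is the constants. Its image therefore has
codimension one, and so equals $C_0^{0,\beta}$. Thus it is an isomorphism
$C_0^{2,\beta}\to C_0^{0,\beta}$. The implicit function theorem gives
solutions for nearby $t$. Their matrices remain in the open set $\cC$, they
are smooth by Schauder theory, and we normalize them by adding constants.

Hence $\cS=[0,T]$, and $u=\underline u+v_0$ satisfies (ii) by
\eqref{reduced}. If $u'$ is any function as in (ii), then $u'-\underline u$
solves \eqref{path} at $t=0$ after a constant is added. Since that equation
has only one solution, $u'-u$ is constant.
\end{proof}

\end{document}
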